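\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P_2(\R^d)}
\newcommand{\dist}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\deq}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Uniform-in-$N$ Lipschitz transport for the mean-field Langevin \\
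dynamics with convex energy, by swapping particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chewi, Nitanda, and Zhang proved that the $N$-particle stationary law of the mean-field Langevin dynamics with convex energy is a Lipschitz image of the standard Gaussian measure, uniformly in $N$, and therefore satisfies a uniform log-Sobolev inequality.
We give a short proof of their theorem, with explicit constants.
It exchanges particles between two independent copies of the system, and uses neither the mean-field limit nor propagation of chaos.
\end{abstract}

\section{Introduction}

This note gives an elementary proof that a system of $N$ particles with a convex mean-field interaction has a log-Sobolev constant bounded in $N$.
We begin with the setting.

Fix an energy $\F:\PP\to\R$ and a noise level $\sigma>0$.
A configuration $x=(x^1,\dotsc,x^N)\in(\R^d)^N$ has empirical measure $\rho_x\deq\frac1N\sum_{i=1}^N\delta_{x^i}$.
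The finite-particle mean-field Langevin dynamics
\[
  \D X_t^i=-\nabla\delta\F(\rho_{X_t},X_t^i)\,\D t+\sigma\,\D B_t^i\,,\qquad i\in[N]\,,
\]
in which $\delta\F$ is the first variation and the $B^i$ are independent Brownian motions, has stationary law
\begin{equation}\label{eq:gibbs}
  \mu^{1:N}(\D x)\propto\exp\Bigl(-\frac{2N}{\sigma^2}\,\F(\rho_x)\Bigr)\,\D x\,.
\end{equation}
Its rate of relaxation in relative entropy is governed by the best constant $C_{\mathsf{LSI}}$ in the log-Sobolev inequality
\begin{equation}\label{eq:lsi}\tag{LSI}
  \ent_{\mu^{1:N}}(g^2)\le 2C_{\mathsf{LSI}}\,\E_{\mu^{1:N}}\bigl[\norm{\nabla g}^2\bigr]\qquad\text{for smooth }g\,,
\end{equation}
where $\ent(f)\deq\E[f\log f]-\E f\log\E f$.
We consider energies that are convex along mixtures of measures, such as the training loss of a two-layer neural network.
The interaction need not be weak, and the standard perturbation arguments give bounds on $C_{\mathsf{LSI}}$ that blow up with $N$.

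\paragraph{Prior work.}
Kook, Zhang, Chewi, Erdogdu, and Li~\cite{Kook} obtained a bound uniform in $N$ by showing that $\mu^{1:N}$ is a Lipschitz image of the standard Gaussian measure.
They used the reverse heat flow of Kim and Milman~\cite{KM}, whose Lipschitz constant is controlled by the covariances of Gaussian tilts of the target~\cite{MS,BP}.
Their bound is doubly exponential in the strength of the interaction.
Chewi, Nitanda, and Zhang~\cite{CNZ} reduced it to a single exponential, and theirs is the theorem that we reprove.

Both papers bound the covariance of a tilt by comparing it with a product measure, defined through a system of $N$ self-consistency equations.
The comparison is a propagation of chaos estimate for non-exchangeable particles, modeled on~\cite{CRW} in the first paper and on~\cite{Nit} in the second.
In~\cite{CNZ} it is converted into a covariance bound by two separate arguments.
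Short times use a log-Sobolev inequality for Lipschitz perturbations together with Talagrand's inequality, and long times use $\mathcal W_\infty$ couplings and Orlicz norm estimates.

\paragraph{Our result and approach.}
We recover both main theorems of~\cite{CNZ}, under the same assumptions and with the same dependence on every parameter.
We keep the heat flow and replace the covariance argument.
Take two independent samples of the system, and forget, for each $i$, which of the two $i$-th particles came from which sample.
The forgotten information is a vector of $N$ signs.
Its conditional law does not involve the confinement or the tilt, and convexity bounds its density with respect to the uniform law.
This yields one covariance estimate that serves at all times.
No self-consistent measure is constructed, and none of the tools listed in the previous paragraph is needed.

\paragraph{Related work.}
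Duplicating a system is a classical device for correlation inequalities; see Lebowitz~\cite{Leb}.
The conditioning that we use is the \emph{folding} of van den Berg and Gandolfi~\cite{BG}, which goes back to an argument of Reimer.
Bandeira, El Alaoui, and R\"odder~\cite{BER} use it to remove the external field in correlation bounds for Ising-type measures.
Our bound on the density of the signs adapts the argument of~\cite{Nit,CNZ}, which combines a nonnegative Bregman divergence with Jensen's inequality.
What we add is the observation that folding a convex mean-field energy produces, without solving any equation, a measure to which that argument applies.

Wang~\cite{Wang} proved a uniform~\eqref{eq:lsi} for convex energies by another method, and extensions to non-convex energies appear in~\cite{Mon24,BBD,Mon26}.
These works concern the log-Sobolev inequality rather than Lipschitz transport.

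\paragraph{Notation.}
We write $\PP$ for the probability measures on $\R^d$ with finite second moment, $\gamma$ for the standard Gaussian measure, $\norm\cdot$ for the Euclidean norm, and $\norm Z_k\deq(\E|Z|^k)^{1/k}$ for a random variable $Z$.
A probability measure is $a$-strongly log-concave if its density is $e^{-U}$ with $U-\frac a2\norm\cdot^2$ convex.
The symbols $\lesssim$ and $\mathcal O$ hide universal constants.

\section{Main result}\label{sec:main}

Throughout, $\F(\nu)=\F_0(\nu)+\int V\,\D\nu$ with $V:\R^d\to\R$ a $\lambda$-strongly convex function, $\lambda>0$.
The hypotheses on $\F_0$ are those of~\cite{CNZ}.
The variations $\delta\F_0$ and $\delta^2\F_0$ have their usual meaning: along a segment $t\mapsto\nu+t\chi$ in $\PP$, the first two derivatives of $\F_0$ are $\int\delta\F_0\,\D\chi$ and $\iint\delta^2\F_0\,\D\chi\,\D\chi$.

\begin{assumption}[Linear convexity]\label{ass:convex}
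The map $t\mapsto\F_0((1-t)\,\nu_0+t\,\nu_1)$ is convex on $[0,1]$ for all $\nu_0,\nu_1\in\PP$.
\end{assumption}

\begin{assumption}[Smoothness]\label{ass:smooth}
We have $\norm{\nabla_1\nabla_2\delta^2\F_0(\nu,u,u')}_{\op}\le\beta$ for all $\nu\in\PP$ and $u,u'\in\R^d$.
\end{assumption}

\begin{assumption}[Bounded gradient]\label{ass:grad}
We have $\norm{\nabla\delta\F_0(\nu,u)}\le B$ for all $\nu\in\PP$ and $u\in\R^d$.
\end{assumption}

\begin{example}[Two-layer networks]\label{ex:nn}
Let $P$ be a probability measure on a data space, and let
\[
  \F_0(\nu)=\int\ell\Bigl(\int h(u,z)\,\nu(\D u),\,z\Bigr)\,P(\D z)\,.
\]
For every $z$, the loss $\ell(\cdot,z)$ is convex and $L_\ell$-Lipschitz with $\beta_\ell$-Lipschitz derivative, and the neuron $h(\cdot,z)$ is $L_h$-Lipschitz, $L_h>0$.
Assumption~\ref{ass:convex} holds, and we set $\beta\deq L_h^2\beta_\ell$ and $B\deq L_hL_\ell$.
We never differentiate $h$, so ReLU neurons are allowed.
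\end{example}

\begin{theorem}[General setting; {\cite{CNZ}}]\label{thm:general}
Suppose that Assumptions~\ref{ass:convex}--\ref{ass:grad} hold.
For every $N\ge1$ there is an $L$-Lipschitz map $T$ with $T_\#\gamma=\mu^{1:N}$ and
\[
  L\lesssim\frac{\sigma}{\sqrt\lambda}\exp\Bigl(\mathcal O\Bigl(\frac{\beta d}{\lambda}+\frac{B^2}{\lambda\sigma^2}+\frac{\beta B^2d}{\lambda^2\sigma^2}+\frac{\beta B^4}{\lambda^3\sigma^4}\Bigr)\Bigr)\,.
\]
\end{theorem}

For networks the dimension disappears from the bound.

\begin{theorem}[Two-layer networks; {\cite{CNZ}}]\label{thm:nn}
Let $\F_0$ be as in Example~\ref{ex:nn}.
For every $N\ge1$ there is an $L$-Lipschitz map $T$ with $T_\#\gamma=\mu^{1:N}$ and
\[
  L\lesssim\frac{\sigma}{\sqrt\lambda}\exp\Bigl(\mathcal O\Bigl(\frac{L_h^2\beta_\ell}{\lambda}+\frac{L_h^2L_\ell^2}{\lambda\sigma^2}+\frac{L_h^6L_\ell^4\beta_\ell}{\lambda^3\sigma^4}\Bigr)\Bigr)\,.
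\]
\end{theorem}

We prove the two theorems together.
Put $D\deq d$ in the setting of Theorem~\ref{thm:general} and $D\deq1$ in that of Theorem~\ref{thm:nn}.
We show that one may take
\begin{equation}\label{eq:explicit}
  L=\frac{\sigma}{\sqrt{2\lambda}}\exp\Bigl(2\Delta+\frac{\Delta^2}{2}\Bigr)\,,\qquad
  \Delta\deq3\eps_0+12\sqrt{\frac\beta\lambda}\,(1+\eps_0)\,(\sqrt D+\eps_0)\,,\qquad
  \eps_0\deq\frac{\sqrt2\,B}{\sqrt\lambda\,\sigma}\,.
\end{equation}
Applying the Gaussian log-Sobolev inequality to $g\circ T$ gives~\eqref{eq:lsi} with $C_{\mathsf{LSI}}\le L^2$.
Gaussian isoperimetry transfers to $\mu^{1:N}$ in the same way.

\paragraph{Comparison with~\cite{CNZ} and~\cite{Wang}.}
The exponent in~\eqref{eq:explicit} has the same order as in~\cite{CNZ}; the gain is in the proof.
If only~\eqref{eq:lsi} is wanted and $N$ is large, the result of~\cite{Wang} needs less structure on $\F$, and its constant grows only linearly in $d$.

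\section{Technical overview}

\subsection{Proof outline}

Write
\begin{equation}\label{eq:params}
  H(x)\deq\frac{2N}{\sigma^2}\,\F_0(\rho_x)\,,\qquad
  \alpha\deq\frac{2\lambda}{\sigma^2}\,,\qquad
  b\deq\frac{2B}{\sigma^2}\,,\qquad
  \kappa\deq\frac{2\beta}{\sigma^2}\,.
\end{equation}
Every Gaussian tilt of $\mu^{1:N}$ has the form $\mu\propto e^{-H}\bigotimes_{i=1}^N\nu^i$, where the $\nu^i$ are $a$-strongly log-concave for some $a\ge\alpha$.
The heat flow (\S\ref{sec:flow}) produces a Lipschitz map once we know that
\[
  \norm{\cov_\mu}_{\op}\le\Bigl(\frac1{\sqrt a}+\frac Ma\Bigr)^2
\]
with $M$ independent of $a$ and $N$.
The coefficient $1$ in front of $1/\sqrt a$ is essential.

To prove this bound (\S\ref{sec:swap}), draw $X,Y$ independently from $\mu$ and condition on the unordered pairs $\{X^i,Y^i\}$.
Exchanging $X^i$ with $Y^i$ changes neither the product reference measure nor the sum $\rho_X+\rho_Y$.
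By convexity, the energy $H(X)+H(Y)$ of every assignment of the particles is therefore at least one and the same number, the value at the midpoint $\frac12(\rho_X+\rho_Y)$.
By smoothness, a uniformly random assignment exceeds that value on average by at most a quantity $K$ of order $1/a$, which does not grow with $N$.
So the conditional law of the assignment is at most $e^K$ times the uniform law.
A linear function of $X-Y$ then behaves almost like a sum with independent random signs, and only moments of single particles remain to be estimated.

\subsection{Auxiliary results}

The only functional inequality that we import is Gaussian concentration.
It follows from the Bakry--\'Emery criterion, in the form~\cite[Proposition 3.1]{BL} which requires no smoothness, and Herbst's argument~\cite[Proposition 5.4.1]{BGL}.

\begin{lemma}[Gaussian concentration]\label{lem:conc}
If $\nu$ is $a$-strongly log-concave and $f$ is Lipschitz, then
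\[
  \E_\nu e^{f-\E_\nu f}\le\exp\Bigl(\frac{\Lip(f)^2}{2a}\Bigr)\,,
  \qquad\text{and in particular}\qquad
  \var_\nu f\le\frac{\Lip(f)^2}{a}\,.
\]
\end{lemma}

The next lemma is a standard change of measure, arranged so that the leading constant in the first bound is $1$.
We use it once on the discrete cube and once on $\R^{2d}$.

\begin{lemma}[Change of measure]\label{lem:change}
Let $p\ll q$ be probability measures with $\int(\D p/\D q)^2\,\D q\le e^K$.
Suppose that $\E_qe^{\theta f}\le e^{v\theta^2/2}$ for all $\theta\in\R$.
Then
\[
  \norm f_{L^2(p)}\le\sqrt v\,\bigl(1+\sqrt{2K}\bigr)\,,\qquad
  \norm f_{L^4(p)}\le\sqrt v\,\bigl(3+\sqrt{2K}\bigr)\,.
\]
\end{lemma}

\begin{proof}
By scaling we may take $v=1$.
Let $0<t<1$ and let $G$ be an independent standard normal variable.
Then $\E_qe^{tf^2/2}=\E_G\E_qe^{\sqrt t\,Gf}\le\E e^{tG^2/2}=(1-t)^{-1/2}$.
For $Z\deq tf^2/4$, the Cauchy--Schwarz inequality gives
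\[
  \log\E_pe^Z\le\frac K2+\frac14\log\frac1{1-t}\le\frac t4\,\Bigl(\frac{2K}t+\frac1{1-t}\Bigr)\,.
\]
Jensen's inequality gives $\E_pZ\le\log\E_pe^Z$.
Applied to $(1+Z)^2$ and the function $r\mapsto e^{\sqrt r}$, which is convex on $[1,\infty)$, it also gives $\norm Z_{L^2(p)}\le1+\log\E_pe^Z$.
Hence
\[
  \norm f_{L^2(p)}^2\le\frac{2K}t+\frac1{1-t}\,,\qquad
  \norm f_{L^4(p)}^2\le\frac{2K+4}t+\frac1{1-t}\,.
\]
To finish, use $\inf_{0<t<1}\bigl(\frac At+\frac1{1-t}\bigr)=(1+\sqrt A)^2$ and $\sqrt{2K+4}\le2+\sqrt{2K}$.
\end{proof}

\section{A covariance bound by swapping particles}\label{sec:swap}

\subsection{Consequences of the assumptions}

This subsection is the only place where the two settings are treated separately.
For $u,u'\in\R^d$, define
\[
  \dist(u,u')\deq
  \begin{cases}
    \norm{u-u'} & \text{for Theorem~\ref{thm:general}}\,,\\[2pt]
    L_h^{-1}\,\norm{h(u,\cdot)-h(u',\cdot)}_{L^2(P)} & \text{for Theorem~\ref{thm:nn}}\,.
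  \end{cases}
\]
In both cases $\dist$ is a pseudometric with $\dist(u,u')\le\norm{u-u'}$.
It is therefore a $\sqrt2$-Lipschitz function on $\R^{2d}$.

\begin{lemma}\label{lem:basic}
In either setting, the following hold.
\begin{enumerate}
\item[(i)] The function $H$ is $b$-Lipschitz in each particle $x^i$.
\item[(ii)] If $\chi=t\,(\delta_u-\delta_{u'})$ and $\nu\pm\chi\in\PP$, then
$\F_0(\nu+\chi)+\F_0(\nu-\chi)-2\F_0(\nu)\le\beta t^2\,\dist(u,u')^2$.
\item[(iii)] If $\nu$ is $a$-strongly log-concave on $\R^d$, then $\iint\dist^2\,\D\nu\,\D\nu\le2D/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Moving one particle from $u'$ to $u$ adds $\frac1N(\delta_u-\delta_{u'})$ to $\rho_x$.
This changes $\F_0$ by at most $B\norm{u-u'}/N$, by Assumption~\ref{ass:grad} in general and by the Lipschitz bounds on $\ell$ and $h$ in Example~\ref{ex:nn}.

(ii) In general, the second derivative of $r\mapsto\F_0(\nu+r\chi)$ on $[-1,1]$ is
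\[
  \iint\delta^2\F_0\,\D\chi\,\D\chi
  =t^2\int_0^1\!\!\int_0^1\bigl\langle u-u',\,\nabla_1\nabla_2\delta^2\F_0(\nu+r\chi,u_{r_1},u_{r_2})\,(u-u')\bigr\rangle\,\D r_1\,\D r_2
  \le\beta t^2\,\norm{u-u'}^2\,,
\]
where $u_{r_j}\deq u'+r_j\,(u-u')$.
In Example~\ref{ex:nn}, apply the inequality $\ell(m+k,z)+\ell(m-k,z)-2\ell(m,z)\le\beta_\ell k^2$ with $k=t\,(h(u,z)-h(u',z))$, and integrate over $z$.

(iii) By Lemma~\ref{lem:conc}, $\iint(f(u)-f(u'))^2\,\D\nu\,\D\nu=2\var_\nu f\le2/a$ for every $1$-Lipschitz $f$.
Sum this over the $d$ coordinate functions, or average it over the functions $f=h(\cdot,z)/L_h$.
\end{proof}

\subsection{The covariance bound}

\begin{theorem}[Covariance bound]\label{thm:cov}
In either setting, let $\nu^1,\dotsc,\nu^N$ be $a$-strongly log-concave on $\R^d$, let $\nu\deq\bigotimes_{i=1}^N\nu^i$, and let $\mu\propto e^{-H}\nu$.
Then
\[
  \norm{\cov_\mu}_{\op}\le\Bigl(\frac1{\sqrt a}+\frac{M(a)}a\Bigr)^2\,,\qquad
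  M(a)\deq3b+12\sqrt\kappa\,\Bigl(1+\frac b{\sqrt a}\Bigr)\Bigl(\sqrt D+\frac b{\sqrt a}\Bigr)\,.
\]
\end{theorem}

\begin{proof}
Since $H$ is Lipschitz, $\mu$ is well defined and has moments of all orders.
Fix a unit vector $w=(w^1,\dotsc,w^N)$, and let $X,Y$ be independent with law $\mu$.
We must bound $2\var\langle w,X\rangle=\E\langle w,X-Y\rangle^2$.
Define the following functions of a pair of configurations $(x,y)$:
\[
  \xi_i\deq\langle w^i,x^i-y^i\rangle\,,\qquad
  R_i\deq\dist(x^i,y^i)\,,\qquad
  v\deq\sum_{i=1}^N\xi_i^2\,,\qquad
  K\deq\frac\kappa{4N}\sum_{i=1}^NR_i^2\,.
\]
Under $\E$ and $\norm\cdot_k$ they are evaluated at $(X,Y)$.

\medskip\noindent\emph{Step 1: swapping.}
For $s\in\{\pm1\}^N$, let $\tau_s(x,y)=(x_s,y_s)$ be the result of exchanging $x^i$ and $y^i$ for every $i$ with $s_i=-1$.
The maps $\tau_s$ form a group of involutions that preserve $\nu\otimes\nu$.
Let $g(x,y)\propto e^{-H(x)-H(y)}$ be the density of $\mu\otimes\mu$ with respect to $\nu\otimes\nu$.
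Put $\bar g\deq\sum_sg\circ\tau_s$, which is invariant under every $\tau_s$, and define a probability measure on the cube by
\[
  p_{x,y}(s)\deq\frac{g(x_s,y_s)}{\bar g(x,y)}\propto e^{-H(x_s)-H(y_s)}\,.
\]
For measurable $\Psi\ge0$, the change of variables $\tau_s$ shows that $\E[p_{X,Y}(s)\,\Psi(X_s,Y_s)]=\E[p_{X,Y}(s)\,\Psi(X,Y)]$.
Take $\Psi(x,y)=\langle w,x-y\rangle^2$ and sum over $s$ to get
\begin{equation}\label{eq:swap}
  2\var\langle w,X\rangle=\E\sum_sp_{X,Y}(s)\,\Bigl(\sum_{i=1}^Ns_i\xi_i\Bigr)^2\,.
\end{equation}

\medskip\noindent\emph{Step 2: the signs are nearly uniform.}
Fix $(x,y)$, and let $q$ be the uniform law on $\{\pm1\}^N$.
For $s\in[-1,1]^N$, set
\[
  \phi(s)\deq\frac{2N}{\sigma^2}\,\F_0\Bigl(\frac1N\sum_{i=1}^N\Bigl(\frac{1+s_i}2\,\delta_{x^i}+\frac{1-s_i}2\,\delta_{y^i}\Bigr)\Bigr)\,,\qquad
  W(s)\deq\phi(s)+\phi(-s)-2\phi(0)\,.
\]
At the vertices of the cube, $H(x_s)=\phi(s)$ and $H(y_s)=\phi(-s)$, so $p_{x,y}\propto e^{-W}q$.
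By Assumption~\ref{ass:convex}, $\phi$ is convex, so $W\ge0$.

Now start from $s=0$ and replace the coordinates, one at a time, by independent uniform signs.
The $i$-th replacement adds $\pm\frac1{2N}(\delta_{x^i}-\delta_{y^i})$ to the argument of $\F_0$.
By Lemma~\ref{lem:basic}(ii), it raises the mean of $\phi$ by at most $\frac12\cdot\frac{2N}{\sigma^2}\cdot\frac{\beta R_i^2}{4N^2}=\frac{\kappa R_i^2}{8N}$.
Thus $\E_qW=2\,(\E_q\phi-\phi(0))\le K$, and Jensen's inequality gives
\[
  \frac{\D p_{x,y}}{\D q}=\frac{e^{-W}}{\E_qe^{-W}}\le e^{\E_qW}\le e^K\,,
  \qquad\text{whence}\qquad
  \int\Bigl(\frac{\D p_{x,y}}{\D q}\Bigr)^2\,\D q\le e^K\,.
\]
Also $\E_q\exp(\theta\sum_is_i\xi_i)=\prod_i\cosh(\theta\xi_i)\le e^{v\theta^2/2}$.
By Lemma~\ref{lem:change}, the sum over $s$ in~\eqref{eq:swap} is at most $(\sqrt v+\sqrt{2Kv})^2$.
The triangle inequality in $L^2$ then yields
\begin{equation}\label{eq:key}
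  \sqrt{2\var\langle w,X\rangle}\le\sqrt{\E v}+\sqrt{\E[2Kv]}\,.
\end{equation}

\medskip\noindent\emph{Step 3: single-particle moments.}
Put $\eps\deq b/\sqrt a$.
The law $\mu^i$ of $X^i$ has density $e^{-U_i}\propto\int e^{-H}\prod_{j\ne i}\D\nu^j$ with respect to $\nu^i$.
By Lemma~\ref{lem:basic}(i), $U_i$ is $b$-Lipschitz.
Since $\E_{\nu^i}e^{-U_i}=1$, Jensen's inequality gives $\E_{\nu^i}U_i\ge0$, and Lemma~\ref{lem:conc} then gives $\E_{\nu^i}e^{-2U_i}\le e^{2\eps^2}$.
So Lemma~\ref{lem:change} applies to the law $\mu^i\otimes\mu^i$ of $(X^i,Y^i)$ and the reference measure $\nu^i\otimes\nu^i$, with $4\eps^2$ in the role of $K$.

This reference measure is $a$-strongly log-concave.
Under it, $\xi_i$ is centered and $\sqrt2\,\norm{w^i}$-Lipschitz, while $R_i$ is $\sqrt2$-Lipschitz and has mean at most $\sqrt{2D/a}$ by Lemma~\ref{lem:basic}(iii).
We apply Lemmas~\ref{lem:conc} and~\ref{lem:change} to $\xi_i$ and to the centered version of $R_i$.
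Using $\sqrt{8\eps^2}\le3\eps$ and $D\ge1$, we obtain
\[
  \norm{\xi_i}_2\le\sqrt{\tfrac2a}\,(1+3\eps)\,\norm{w^i}\,,\qquad
  \norm{\xi_i}_4\le3\sqrt{\tfrac2a}\,(1+\eps)\,\norm{w^i}\,,\qquad
  \norm{R_i}_4\le4\sqrt{\tfrac2a}\,(\sqrt D+\eps)\,.
\]
Since $\sum_i\norm{w^i}^2=1$, it follows that $\E v\le\frac2a\,(1+3\eps)^2$ and, by Cauchy--Schwarz,
\[
  \E[2Kv]\le\frac\kappa{2N}\sum_{i,j=1}^N\norm{\xi_i}_4^2\,\norm{R_j}_4^2
  \le\frac{288\,\kappa}{a^2}\,(1+\eps)^2\,(\sqrt D+\eps)^2\,.
\]
Insert these two bounds into~\eqref{eq:key} and divide by $\sqrt2$.
\end{proof}

\section{Reverse heat flow estimates}\label{sec:flow}

The passage from covariances to a transport map is known~\cite{KM,MS,BP}.
We include a proof, which parametrizes the flow so that it starts exactly at $\gamma$.
For a probability measure $\mu$ on $\R^n$, $r\ge0$, and $y\in\R^n$, define the tilt
\[
  \mu_{r,y}(\D x)\propto\exp\Bigl(\langle y,x\rangle-\frac r2\,\norm x^2\Bigr)\,\mu(\D x)
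\]
whenever the right-hand side has finite mass.

\begin{lemma}[From tilts to transport]\label{lem:flow}
Let $\mu$ have a finite first moment, and let $\alpha>0$ and $M\ge0$.
Suppose that
\[
  \norm{\cov_{\mu_{r,y}}}_{\op}\le C(r)\deq\Bigl(\frac1{\sqrt{\alpha+r}}+\frac M{\alpha+r}\Bigr)^2
  \qquad\text{for all }r>0\,,\ y\in\R^n\,.
\]
Then $\mu=T_\#\gamma$ for a map $T$ with
$\Lip(T)\le L\deq\frac1{\sqrt\alpha}\exp\bigl(\frac{2M}{\sqrt\alpha}+\frac{M^2}{2\alpha}\bigr)$.
\end{lemma}

\begin{proof}
Let $X\sim\mu$ and $G\sim\gamma$ be independent, and put $Z_t\deq G+tX$ for $t\ge0$.
Given $Z_t=z$, the law of $X$ is $\mu_{t^2,tz}$.
Let $m_t(z)$ be its mean.
By dominated convergence, $m$ is continuous in $(t,z)$.
The function $m_0$ is constant, and $\nabla m_t(z)=t\cov_{\mu_{t^2,tz}}$ for $t>0$, so $\Lip(m_t)\le t\,C(t^2)$.
The equation $\partial_t\Phi_t=m_t\circ\Phi_t$, $\Phi_0=\mathrm{id}$, therefore has a global solution, and Gr\"onwall's inequality gives
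\[
  \Lip(\Phi_t)
  \le\exp\int_0^t\tau\,C(\tau^2)\,\D\tau
  =\exp\Bigl(\frac12\int_\alpha^{\alpha+t^2}\Bigl(\frac1a+\frac{2M}{a^{3/2}}+\frac{M^2}{a^2}\Bigr)\,\D a\Bigr)
  \le L\,\sqrt{\alpha+t^2}\,.
\]
For a smooth, compactly supported $\psi$,
\[
  \partial_t\,\E\psi(Z_t)=\E\langle\nabla\psi(Z_t),X\rangle=\E\langle\nabla\psi(Z_t),m_t(Z_t)\rangle\,.
\]
So $\law(Z_t)$ solves the continuity equation with velocity $m_t$, and $\E\norm{m_t(Z_t)}\le\E\norm X$.
A weakly continuous solution with an integrable velocity that is Lipschitz in space, locally uniformly in time, is transported by the flow of that velocity~\cite[Proposition 8.1.8]{AGS}.
Hence $(\Phi_t)_\#\gamma=\law(Z_t)$.

The map $T_t\deq\Phi_t/t$ thus sends $\gamma$ to $\law(X+G/t)$, and $\Lip(T_t)\le L\sqrt{1+\alpha/t^2}$.
Moreover, $\norm{T_t(0)}\le\E\norm{X+G/t}+\Lip(T_t)\,\E\norm G$ is bounded for $t\ge1$.
By the Arzel\`a--Ascoli theorem, $T_t$ converges locally uniformly along some sequence $t\to\infty$.
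The limit is $L$-Lipschitz and sends $\gamma$ to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:nn}]
Recall the parameters~\eqref{eq:params}.
The tilt $(\mu^{1:N})_{r,y}$ is proportional to $e^{-H}\bigotimes_{i=1}^N\nu^i$, where
\[
  \nu^i(\D u)\propto\exp\Bigl(-\frac2{\sigma^2}\,V(u)-\frac r2\,\norm u^2+\langle y^i,u\rangle\Bigr)\,\D u
\]
is $(\alpha+r)$-strongly log-concave.
The function $M(\cdot)$ of Theorem~\ref{thm:cov} is non-increasing, so the hypothesis of Lemma~\ref{lem:flow} holds with $M=M(\alpha)$.
Since $b/\sqrt\alpha=\eps_0$ and $\kappa/\alpha=\beta/\lambda$, we have $M(\alpha)/\sqrt\alpha=\Delta$.
This proves~\eqref{eq:explicit}.

Finally, $2\Delta+\Delta^2/2\le2+\Delta^2$, and
\[
  \Delta^2\lesssim\eps_0^2+\frac\beta\lambda\,\bigl(D+D\eps_0^2+\eps_0^4\bigr)\,,\qquad
  \eps_0^2=\frac{2B^2}{\lambda\sigma^2}\,.
\]
With $D=d$, this is Theorem~\ref{thm:general}.
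With $D=1$, the term $D\eps_0^2$ is at most $1+\eps_0^4$, and substituting $\beta=L_h^2\beta_\ell$ and $B=L_hL_\ell$ gives Theorem~\ref{thm:nn}.
\end{proof}

\end{document}
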